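\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\A{{\mathbb A}}
\def\B{{\mathbb B}}
\def\Z{{\mathbb Z}}
\def\calg{{\mathcal G}}
\def\calf{{\mathcal F}}
\def\anch{{}^{\wedge}}
\let\phi\varphi

\title{On commuting sets and Cannon's algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goodman and Shapiro showed that a group with two commuting subsets, one
of exponential growth and one of at least linear growth, has no
Cannon's algorithm. We give a short proof by an induction on
four-colored words. It treats the incremental, non-incremental and
non-deterministic algorithms together. In two supplementary sections we
weaken linear growth to infiniteness, and give a direct construction of
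a Cannon's algorithm for any finitely generated virtually nilpotent
group.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cannon's algorithm}
Dehn solved the word problem in a hyperbolic surface group by
repeatedly replacing subwords with shorter ones taken from a finite
list. Following a suggestion of Cannon, Goodman and Shapiro \cite{GS}
studied what such a procedure can do if it is given extra letters to
work with.

Let $\calg$ be a finite set of semigroup generators for a group $G$,
and let $\A\supseteq\calg$ be a finite alphabet. We write $\ell(w)$ for
the length of a word and $\varepsilon$ for the empty word. Take
finitely many rules $u\to v$ over $\A$ with $\ell(v)<\ell(u)$. A rule
may be {\em anchored}, so that it applies only at the start of a word,
only at its end, or only to the whole word. There are three ways to
choose the next substitution.
\begin{enumerate}
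\item The {\em incremental} algorithm takes a left-hand side which ends
as early as possible. It uses anchors only at the start.
\item The {\em non-incremental} algorithm takes one which begins as
early as possible.
\item The {\em non-deterministic} algorithm takes any.
\end{enumerate}
In the first two cases a left-hand side with its anchors determines its
rule, and ties are settled in favor of the longest left-hand side and
then by a fixed preference for anchored rules. We have a {\em Cannon's
algorithm} for $G$ if the words of $\calg^*$ which can be rewritten in
this way to $\varepsilon$ are exactly those representing $1$. Unless we
say otherwise, the term will cover all three kinds.

\subsection{The obstruction}
The theorem which concerns us says that large commuting sets prevent a
group from having a Cannon's algorithm. It appears in two forms, as
Theorems~7.1 and~7.2 of \cite{GS}, and all the negative examples in
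that paper are deduced from it. The basic one is $F_2\times\Z$.

The proof in \cite{GS} draws the history of a word as a planar diagram
and cuts it along splitting paths. It shows that diagrams with
equivalent paths can be spliced, and introduces border letters to keep
a path under a given subword. Holt, Rees and Shapiro \cite{HRS} extended
this argument to non-deterministic algorithms by reordering histories
and introducing an equivalence relation on them. They also showed that
these algorithms exist precisely when the word problem is growing
context-sensitive. Kambites and Otto \cite{KO} had excluded
$F_2\times F_2$ by another method, which left $F_2\times\Z$ open. We
know of no proof of the full theorem other than that of
\cite{GS,HRS}.

\subsection{Results}
We prove both forms of the theorem, for all three kinds of algorithm,
in Sections~\ref{basic}--\ref{commuting}. These sections use no outside
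results. Two devices shorten the argument.
\begin{enumerate}
\item We never compare two histories. We keep only a set of words which
may be substituted for a given subword without losing acceptance. Such
a set is carried backwards through a substitution by a bounded number
of elementary operations. This replaces diagrams, splitting paths,
splicing and reordering.
\item We give each of the four parts of a commutator the same total
mass, however different their lengths. This makes border letters
unnecessary, and one induction finds both ends of the subword to be
replaced.
\end{enumerate}

The last two sections are not needed for this proof. In the abstract
and introduction of \cite{GS} the smaller commuting set is described
simply as infinite, although the theorem proved there assumes linear
growth. Section~\ref{slow} shows that infiniteness does suffice.
Section~\ref{nilpotent} gives a short proof of the theorem of \cite{GS}
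on virtually nilpotent groups. We do not revisit their closure
properties or their work on relatively hyperbolic groups.

\subsection{Credits}
From \cite{GS} we take the plan of testing the algorithm on
commutators, stopping when a middle part becomes short, and exchanging
pieces of two inputs by a pigeonhole argument. Our heights are a variant
of their widths and generations. Paths of logarithmic length in
derivations go back to Dahlhaus and Warmuth \cite{DW}. Cutting and
pasting computations goes back at least to Hennie \cite{He}, and was
developed for length-reducing machines by Jurdzi\'nski and Lory\'s
\cite{JL}. The use of weights in place of lengths is standard
\cite{BL,BO}. It is also known that a deterministic Cannon's algorithm
can be replaced by a non-deterministic one \cite{KO,HRS};
Lemma~\ref{normal} is a convenient form of this fact.

\section{Basic Properties}\label{basic}

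We begin by disposing of anchors and of the order of substitution. If
each letter $a$ has a positive integer {\em weight} $\omega(a)$, the
weight $\omega(w)$ of a word is the sum over its letters. We write
$w\to^*w'$ if some sequence of substitutions, possibly empty, takes $w$
to $w'$.

\begin{lemma}\label{normal}
Suppose $G$ has a Cannon's algorithm. Then there are a finite weighted
alphabet $\B\supseteq\calg\cup\{\#\}$ and finitely many unanchored
rules $u\to v$, each with $\omega(u)>\omega(v)>0$, such that
$w\in\calg^*$ represents $1$ if and only if $\#w\#\to^*\#\#$. The rules
may be applied in any order.
\end{lemma}

\begin{proof}
Let $\#$ be a new letter. In the non-deterministic case give every
letter weight $1$. Replace each rule $u\to v$ by the rules $aub\to avb$
with $a,b\in\A\cup\{\#\}$, requiring $a=\#$ or $b=\#$ as the anchors
dictate.

In the deterministic cases let $\rho\ge1$ bound the lengths of the
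left-hand sides. Call a letter of $w\in\A^*$ a {\em site} if an
applicable left-hand side ends there (incremental case) or begins there
(non-incremental case). The algorithm acts at the leftmost site.
Whether a letter is a site, and which substitution is preferred there,
depend only on the letters of $\#w\#$ within distance $\rho$ of it. That
substitution changes only letters at distance less than $\rho$.

Add a marked copy of each letter of $\A$. A {\em configuration} is a
word $\#w\#$ in which some initial segment of $w$ containing no site has
been marked. Its {\em window} consists of the first unmarked letter $a$
of $w$ and all letters of $\#w\#$ within distance $2\rho$ of $a$. We
make a rule for each possible window. If $a$ is not a site, the rule
marks $a$. If $a$ is a site, it removes all marks in the window and
makes the preferred substitution. Letters which remain marked are then
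too far away to have become sites.

The only rule which applies to a configuration is the one for its own
window, and the result is a configuration. So the new rules, started on
$\#w\#$, follow the original algorithm and reach $\#\#$ exactly when it
reaches $\varepsilon$.

Give unmarked letters of $\A$ weight $2\rho+2$ and all other letters
weight $2\rho+1$. Marking lowers the weight by $1$. Unmarking a window
raises it by at most $2\rho$, and the accompanying substitution lowers
it by at least $2\rho+2$. No rule deletes the first letter of its
window, so right-hand sides are non-empty.
\end{proof}

\section{Witnesses, Costs and Colors}\label{costs}

Fix rules as in Lemma~\ref{normal}, and put
\[L=\{w\in\B^*\mid w\to^*\#\#\}.\]
Let $W\ge2$ bound the lengths of both sides of every rule. Choose
$\lambda>1$ so that $\lambda\omega(v)\le\omega(u)$ for every rule
$u\to v$.

The {\em closure} of $K\subseteq\B^*$ is the set $\overline K$ of words
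$w$ such that $w\to^*w'$ for some $w'\in K$. Both $L$ and
$\{\varepsilon\}$ are closed, and $xKy\subseteq L$ implies
$x\overline Ky\subseteq L$. For $a\in\B$ put
$a^{-1}K=\{m\mid am\in K\}$ and $Ka^{-1}=\{m\mid ma\in K\}$.

Let $\calf_0$ consist of the single set $\{\varepsilon\}$. Form
$\calf_{k+1}$ by adding to $\calf_k$ the closures of
\[aK,\qquad Ka,\qquad a^{-1}K,\qquad Ka^{-1}
  \qquad(K\in\calf_k,\ a\in\B).\]
With $\beta=4|\B|+1$ we have $|\calf_k|\le\beta^k$.

\begin{definition}
Let $xmy\in L$. A {\em witness} for $(x,m,y)$ is a set $K$ with $m\in K$
and $xKy\subseteq L$. The {\em cost} of $(x,m,y)$ is the least $k$ for
which $\calf_k$ contains a witness.
\end{definition}

\begin{lemma}\label{moves}
Let $xmy\in L$.
\begin{enumerate}
\item Moving either end of $m$ by one letter within $xmy$ raises the
cost by at most $1$. In particular the cost is at most $\ell(m)$.
\item If $x'\to^*x$, $m'\to^*m$ and $y'\to^*y$, then $(x',m',y')$ costs
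no more than $(x,m,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K\in\calf_k$ be a witness. If $m$ gains the letter $a$ on the left
then $aK$ is a witness for the new triple, and if it loses $a$ then
$a^{-1}K$ is. Their closures are then witnesses too. The right end is
similar, and an empty $m$ has cost $0$. This proves (1). In (2), $K$
remains a witness because $K$ and $L$ are closed.
\end{proof}

Number the letters of $w\in L$ as $w[1],\dots,w[n]$. The {\em positions}
of $w$ are $0,\dots,n+1$, of which the first and last carry no letter.
For positions $p<q$, let $c_w(p,q)$ be the cost of the factorization of
$w$ whose middle part is the subword strictly between $p$ and $q$.

Consider a substitution $w=xuy\to xvy=w'$, and choose a position $r$ in
$u$. We call $r$ the {\em parent} of every position in $v$. The parent
of any other position of $w'$ is the corresponding position of $w$.

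\begin{lemma}\label{parents}
Suppose $w'\in L$. Let $p'<q'$ be positions of $w'$, not both in $v$,
with parents $p<q$. Then $c_w(p,q)\le c_{w'}(p',q')+2W$. If neither is
in $v$, the term $2W$ may be omitted.
\end{lemma}

\begin{proof}
If neither is in $v$, then $v$ lies within one part of the
factorization and Lemma~\ref{moves}(2) applies. If $p'$ is in $v$, move
the left end of the middle part to the right end of $v$, undo the
substitution, and then move that end to just after $r$. This takes at
most $2W$ moves. The case of $q'$ is symmetric.
\end{proof}

A {\em coloring} of $w$ divides its positions into four non-empty
intervals, colored $1,2,3,4$ from left to right. Positions $p<q$ of
colors $i$ and $j$ form an {\em $(i,j)$-pair}. The next lemma is the
heart of the proof.

\begin{lemma}\label{colors}
Let $w\in L$ be colored. Suppose each position $p$ has a real {\em
height} $h(p)\ge0$, and that
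\begin{equation}\label{mass}
\sum_{p=1}^{\ell(w)}\omega(w[p])\,\lambda^{-h(p)}\le1.
\end{equation}
Then there is a $(1,3)$-pair or a $(2,4)$-pair with
\[c_w(p,q)\le W+2W\bigl(h(p)+h(q)\bigr).\]
\end{lemma}

\begin{proof}
We use induction on $\omega(w)$. If color $2$ or color $3$ occupies at
most $W$ positions, take $p$ and $q$ immediately to either side of it
and apply Lemma~\ref{moves}(1).

Otherwise $w\ne\#\#$, so some rule $u\to v$ takes $w$ to a word
$w'\in L$. As parent for $v$ choose a position $r$ of greatest height in
$u$. Give each position in $v$ the color of $r$ and the height
$h(r)-1$, and leave all other colors and heights unchanged.

The colors of $w'$ are in order. Colors $1$ and $4$ survive at the two
end positions, and colors $2$ and $3$ survive because each had more
than $W$ positions. The contribution of $v$ to the sum in \eqref{mass}
is
\[\omega(v)\lambda^{1-h(r)}\le\omega(u)\lambda^{-h(r)},\]
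which by the choice of $r$ is at most the contribution of $u$. Thus
\eqref{mass} holds for $w'$. Since $\omega(v)\ge1$, it forces
$h(r)-1\ge0$.

Induction gives a pair $p'<q'$ in $w'$. These have different colors, so
at most one is in $v$. Pass to their parents, which have the same
colors. If neither is in $v$, the heights are unchanged and by
Lemma~\ref{parents} the cost does not rise. If one is in $v$, its height
rises by $1$ and the cost by at most $2W$.
\end{proof}

\section{Groups with Large Commuting Sets}\label{commuting}

Let $B(n)$ be the set of elements of $G$ represented by words of length
at most $n$ over $\calg$. Fix an integer $\kappa$ such that, for
$n\ge1$ and $g\in B(n)$, both $g$ and $g^{-1}$ are represented by
non-empty words of length at most $\kappa n$. Two sets {\em commute} if
they do so element by element.

\begin{proposition}\label{inequality}
Suppose $G$ has a Cannon's algorithm. There is an integer $C$ such that,
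whenever $n_1,n_2\ge2$ and $T_1\subseteq B(n_1)$ commutes with
$T_2\subseteq B(n_2)$,
\[|T_1|\le n_2^C\qquad\text{or}\qquad|T_2|\le n_1^C.\]
\end{proposition}

\begin{proof}
For each element of $T_i$ fix non-empty words of length at most
$\kappa n_i$ for it and for its inverse. Call these $u,\bar u$ when
$i=1$ and $v,\bar v$ when $i=2$. For each of the $|T_1||T_2|$ choices of
$(u,v)$, the word
\[w=(\#u)\,(v)\,(\bar u)\,(\bar v\#)\]
lies in $L$. Color the four blocks $1,2,3,4$, counting the end positions
with the outer blocks. Give every position in a block $b$ the height
$\log_\lambda(4\omega(b))$. Each block then contributes $1/4$ to
\eqref{mass}.

Lemma~\ref{colors} gives either a $(1,3)$-pair of cost $O(\log n_1)$ or
a $(2,4)$-pair of cost $O(\log n_2)$. Choose one, and say that $(u,v)$
has {\em type} $1$ or $2$ accordingly. Its {\em label} consists of the
places of the two positions within their blocks, together with a
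witness realizing the cost. Since $|\calf_k|\le\beta^k$, there are at
most $O(n_i^2)\beta^{O(\log n_i)}\le n_i^D$ labels of type $i$, where
the integer $D$ depends only on $\kappa$ and the weighted rules.

Suppose $(u,v)$ and $(u,v')$ both have type $1$ and have the same label.
Their factorizations are then $(x,svt,y)$ and $(x,sv't,y')$, with the
same $x$, $s$ and $t$. The common witness $K$ contains $sv't$ and
satisfies $xKy\subseteq L$. Hence
\[\#uv'\bar u\bar v\#=x\,sv't\,y\in L.\]
As $u$ commutes with $v'$, this gives $v'=v$. So for each $u$ at most
$n_1^D$ choices of $v$ have type $1$.

Likewise, if $(u,v)$ and $(u',v)$ have type $2$ and the same label, then
$\#uv\bar u'\bar v\#\in L$ and so $u'=u$. So for each $v$ at most
$n_2^D$ choices of $u$ have type $2$. Altogether
\[|T_1||T_2|\le|T_1|\,n_1^D+|T_2|\,n_2^D.\]
Thus $|T_2|\le2n_1^D$ or $|T_1|\le2n_2^D$, and we may take $C=D+1$.
\end{proof}

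We can now read off Theorems~7.1 and~7.2 of \cite{GS}. They ask for
words of length exactly $n$, while we need only length at most $n$.

\begin{theorem}\label{expexp}
Let $S_1(n),S_2(n)\subseteq B(n)$ commute for each $n$, and let
$\alpha_0>0$ and $\alpha_1>1$. If for infinitely many $n$ both sets have
at least $\alpha_0\alpha_1^n$ elements, then $G$ admits no Cannon's
algorithm.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{inequality} with $n_1=n_2$ a large such $n$.
\end{proof}

\begin{theorem}\label{explin}
Let $S_1(n),S_2(n)\subseteq B(n)$, and suppose that
$S_1=\bigcup_nS_1(n)$ commutes with $S_2=\bigcup_nS_2(n)$. Let
$\alpha_0,\alpha_2>0$ and $\alpha_1>1$. If
\[|S_1(n)|\ge\alpha_0\alpha_1^n\qquad\text{and}\qquad
  |S_2(n)|\ge\alpha_2n\]
for all large $n$, then $G$ admits no Cannon's algorithm.
\end{theorem}

\begin{proof}
Suppose it does, and let $C$ be as in Proposition~\ref{inequality}. Put
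$n_1=n$ and $n_2=n^{C+1}$. For large $n$ we have both
$|S_1(n_1)|>n^{C(C+1)}=n_2^C$ and
$|S_2(n_2)|\ge\alpha_2n^{C+1}>n_1^C$, a contradiction.
\end{proof}

\begin{corollary}
If an infinite finitely generated subgroup $H$ of $G$ commutes with a
finitely generated subgroup of exponential growth, then $G$ admits no
Cannon's algorithm. In particular this applies to $F_2\times\Z$.
\end{corollary}

\begin{proof}
Intersect the two subgroups with $B(n)$. If $B(c)$ contains generators
for both, each intersection contains the ball of radius
$\lfloor n/c\rfloor$ in that subgroup. In $H$ this ball has at least
$n/c$ elements, so Theorem~\ref{explin} applies.
\end{proof}

\section{Infinite Sets of Slow Growth}\label{slow}

The proof of the theorem of Goodman and Shapiro is complete. We now go
beyond it, and allow the second set to grow arbitrarily slowly, as a
locally finite subgroup might. For this we need many pairs of bounded
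cost in place of one pair of logarithmic cost. Throughout this section
$G$ has a Cannon's algorithm, and we keep the notation above.

\begin{lemma}\label{many}
For each $\eta>0$ there is an integer $k$ such that the following holds
for all large $N$. If $w\in L$ is colored and $\ell(w)\le N$, then either
\begin{enumerate}
\item some $(2,4)$-pair has cost at most $\eta N$, or
\item there are at least $N/k$ different $q$ which belong to a
$(1,3)$-pair $(p,q)$ with $p\ge1$ and cost at most $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a reduction $w=w_0\to w_1\to\cdots\to\#\#$, regarding a letter as
unchanged until a substitution consumes it. As in \cite{GS}, positions
of $w_0$ have {\em generation} $0$. At each substitution choose as parent
a letter of least generation $g$ in the left-hand side. The new letters
get its color and the generation $g+1$.

Let $M_g$ be the total weight of all letters of generation at least $g$
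which ever appear. A substitution creating letters of generation greater
than $g$ consumes only letters of generation at least $g$, so
$M_{g+1}\le M_g/\lambda$. Also $M_0=\omega(w)+M_1$. Hence
$M_g=O(N\lambda^{-g})$, and every generation is $O(\log N)$. By
Lemma~\ref{parents}, tracing two positions of different colors and
generations $g,g'$ back to $w_0$ raises their cost by at most
$2W(g+g')$.

Let $T$ be the first time at which at most $W$ letters have color $3$.
At least one remains. For $t\le T$ let $a_t$ be the last position of
$w_t$ of color $1$ or $2$. Let $b_T$ be the first position of color $4$
in $w_T$, and $b_t$ its ancestor in $w_t$. Put
$c_t=c_{w_t}(a_t,b_t)$, so that $c_T\le W$. Let $s\le T$ be the last
time at which color $2$ is present. Call a substitution a {\em crossing}
if it consumes adjacent letters of colors $1$ and $3$, and suppose there
are $j$ crossings before time $T$.

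The step $w_t\to w_{t+1}$ consumes every letter of color $1$ or $2$ to
the right of the parent of $a_{t+1}$. So that parent is within $W$ of
$a_t$, and Lemmas~\ref{parents} and~\ref{moves}(1) give
$c_t\le c_{t+1}+3W$. If $t>s$, and the step is not a crossing and does
not create $b_{t+1}$, then it takes place within one part of the
factorization, and $c_t\le c_{t+1}$. Therefore $c_s=O(j+\log N)$.
Tracing $(a_s,b_s)$ back gives a $(2,4)$-pair in $w$ of cost
$O(j+\log N)$.

If (1) fails and $N$ is large, it follows that $j\ge\delta N$, where
$\delta>0$ is independent of $w$ and $N$. Choose $g$, also independent
of them, with $M_g\le\delta N/2$. Different crossings consume different
letters. So in at least $\delta N/2$ crossings the two adjacent letters
both have generation less than $g$. Adjacent positions have cost $0$,
and hence these trace back to $(1,3)$-pairs of letters of $w$ of cost at
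most $4Wg$. A letter of $w$ has at most $W^g$ descendants of generation
less than $g$, itself included. Thus at least $\delta N/(2W^g)$
different $q$ occur, and (2) holds for a suitable $k$.
\end{proof}

\begin{lemma}\label{cosets}
For each $\alpha>1$ there is $E$ such that the following holds for all
large $n$. Let $H\le G$, and let each of $U,V\subseteq\calg^*$ consist
of words of length at most $n$ representing distinct elements. Suppose
that
\begin{enumerate}
\item $|U|\ge\alpha^n$,
\item for each $v\in V$, the element $uvu^{-1}$ lies in $H$ and is
independent of $u\in U$,
\item no $u\in U$ has more than $\nu$ prefixes representing elements of
one coset $Hg$.
\end{enumerate}
Then $|V|\le E\nu$.
\end{lemma}

\begin{proof}
We may discard the empty word from $U$ and $V$. Choose non-empty words
$\bar u$ and $z_v$ of length $O(n)$ for $u^{-1}$ and $(uvu^{-1})^{-1}$.
The words $(\#u)(v)(\bar u)(z_v\#)$ lie in $L$, and their lengths are at
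most a fixed multiple $N$ of $n$. Color them by blocks and apply
Lemma~\ref{many}, choosing $\eta$ so that
$\beta^{\eta N}\le\alpha^{n/2}$.

Fix $v$. As in Proposition~\ref{inequality}, the label of a $(2,4)$-pair
determines $u$. So the first alternative holds for at most
$(N+2)^2\alpha^{n/2}\le|U|/2$ choices of $u$. We can therefore fix a $u$
for which the second alternative holds for at least half of $V$. Each
such $v$ gives at least $N/k$ pairs $(q,K)$, where $q$ is a place in
$\bar u$ and $K\in\calf_k$ is a witness.

Suppose $v$ and $v'$ give the same $(q,K)$. The two middle parts are
$svt$ and $s'v't$, where $u=xs=x's'$. They lie in $K$, so one may be
substituted for the other in a word representing $1$, and they are equal
in $G$. It follows that
\[x'x^{-1}=uv'v^{-1}u^{-1}\in H,\]
and that $x=x'$ only if $v=v'$. By (3), each $(q,K)$ arises from at most
$\nu$ words $v$. Hence $\frac12|V|\,N/k\le N\beta^k\nu$.
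\end{proof}

\begin{theorem}\label{finite}
Suppose $G$ has a Cannon's algorithm and $\alpha>1$. There is $E$ such
that, for all large $n$, if $T\subseteq B(n)$ and $|T|\ge\alpha^n$, then
at most $E$ elements of $B(n)$ centralize $T$.
\end{theorem}

\begin{proof}
Let $H$ be the centralizer of $T$. Apply Lemma~\ref{cosets} to words for
$T$ and for $H\cap B(2\kappa n)$, with $2\kappa n$ in place of $n$, with
$\alpha^{1/(2\kappa)}$ in place of $\alpha$, and with
$\nu=2\kappa n+1$. This gives $|H\cap B(2\kappa n)|=O(n)$.

For $g\in T$ let $u_g$ be a shortest word representing an element of
$Hg$, say $h_gg$. Then $\ell(u_g)\le n$ and $h_g\in H\cap B(2\kappa n)$.
So some value $h$ of $h_g$ occurs at least $\alpha^{n/2}$ times. Let $U$
consist of the corresponding words $u_g$. They represent distinct
elements, each of which acts on $H$ by conjugation as $h$ does. No two
prefixes of $u_g$ lie in the same coset, since deleting the letters
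between them would leave a shorter word representing an element of
$Hg$. Now apply Lemma~\ref{cosets} to $U$ and words for $H\cap B(n)$,
with $\alpha^{1/2}$ in place of $\alpha$ and with $\nu=1$.
\end{proof}

In particular, in Theorem~\ref{explin} it is enough that $S_1(n)$
commute with $S_2(n)$ for each $n$, and that $|S_2(n)|$ be unbounded. We
also have the following.

\begin{corollary}
Let $S\subseteq G$ and $\alpha>1$, with $|S\cap B(n)|\ge\alpha^n$ for
infinitely many $n$. If $G$ has a Cannon's algorithm, then the
centralizer of $S$ is finite. \qed
\end{corollary}

\section{Nilpotent Groups}\label{nilpotent}

This section is independent of Sections~\ref{basic}--\ref{slow}. The
idea of dilating unitriangular matrices to obtain a place notation is
from Sections~3 and~4 of \cite{GS}. We measure size with an explicit
norm and make each digit a single letter. We then need no invariant
metric, and no theorems on change of generators or finite extensions.

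Let $P$ be the group of upper unitriangular integer matrices of some
fixed size, at least $2$. For $g\in P$ put
\[\|g\|=\max_{i<j}|g_{ij}|^{1/(j-i)}.\]
Then
\begin{equation}\label{norm}
\|gh\|\le\|g\|+\|h\|\qquad\text{and}\qquad\|g^{-1}\|\le2\|g\|.
\end{equation}
Indeed
$|(gh)_{ij}|\le\sum_{l=i}^j\|g\|^{l-i}\|h\|^{j-l}\le(\|g\|+\|h\|)^{j-i}$.
The expansion $g^{-1}=\sum_l(I-g)^l$ writes $(g^{-1})_{ij}$ as a sum of
$2^{j-i-1}$ terms, each of absolute value at most $\|g\|^{j-i}$.

Let $H=P^k$ and $\Gamma=H\rtimes\operatorname{Sym}(k)$. Give
$(g_1,\dots,g_k)\sigma$ the norm $\max_i\|g_i\|$. Then \eqref{norm}
holds in $\Gamma$, and sets of bounded norm are finite. For an integer
$\mu\ge2$, let $\phi:H\to H$ multiply the $(i,j)$ entry of each
coordinate by $\mu^{j-i}$. This is conjugation by a diagonal matrix, so
it is an injective homomorphism. Since $\|\phi(c)\|=\mu\|c\|$, every
non-trivial element of $\phi(H)$ has norm at least $\mu$.

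\begin{lemma}\label{division}
Each $g\in\Gamma$ can be written as $\phi(c)d$ with $c\in H$ and
$\|d\|\le\mu$, where $d=1$ if $g\in\phi(H)$.
\end{lemma}

\begin{proof}
The case $g\in\phi(H)$ is clear. Left multiplication by $\phi(H)$ lets
us add, in any coordinate, any multiple of $\mu^{j-i}$ times row $j$ to
row $i<j$. This leaves the columns before the $j$th unchanged. Working
through the columns from left to right, we can put each $(i,j)$ entry
with $i<j$ in $[0,\mu^{j-i})$.
\end{proof}

\begin{theorem}
A finitely generated virtually nilpotent group $G$ has an incremental
Cannon's algorithm over every finite semigroup generating set $\calg$.
\end{theorem}

\begin{proof}
We use two classical facts \cite[Chapters~1 and~5]{Se}. A finitely
generated nilpotent group has a torsion-free subgroup of finite index,
and a finitely generated torsion-free nilpotent group embeds in some
$P$. So $G$ has a subgroup of finite index $k$ which embeds in $P$. The
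standard wreath product embedding, given by a choice of coset
representatives, makes $G$ a subgroup of $\Gamma$.

Choose $\mu$ greater than $6$ and than the norm of each generator. The
{\em digits} are the letters of $\calg$, together with one letter for
each element of $\Gamma\setminus\phi(H)$ of norm at most $\mu$. No digit
represents a non-trivial element of $\phi(H)$, while every non-trivial
element of norm less than $\mu$ is represented by a digit.

For each string $s$ of one to four digits, write $s=\phi(c)d$ as in
Lemma~\ref{division}. By \eqref{norm}, $\mu\|c\|\le4\mu+2\mu$, so
$\|c\|<\mu$. Hence each of $c$ and $d$ can be written as a single digit,
or as $\varepsilon$ if it is trivial. Add a letter $t$, write $\anch$
for an anchor at the start, and take the rules
\begin{enumerate}
\item $s\to\varepsilon$, if $s$ represents $1$;
\item $ts\to ctd$, if this reduces length;
\item $\anch s\to ctd$, if $\ell(s)=4$;
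\item $\anch t\to\varepsilon$.
\end{enumerate}

Any word has the form $s_nts_{n-1}t\cdots ts_0$, where the $s_i$ are
possibly empty strings of digits. The rules preserve the property that
every digit to the left of a $t$ represents an element of $H$, since
$c\in H$ always and $d\in H$ whenever $s\in H$. For words with this
property they also preserve the {\em value}
\[\phi^n(s_n)\cdots\phi(s_1)s_0.\]
So an input which reduces to $\varepsilon$ represents $1$.

Conversely, suppose an input representing $1$ stops at a non-empty word.
By (4) this word does not begin with $t$. Write it as $xst^j$, where $s$
is its last maximal non-empty string of digits. Rules (2) and (3) give
$\ell(s)\le3$, so by (1) $s$ does not represent $1$. Since $\phi$ is
injective, $xs$ has value $1$. Therefore $x$ is non-empty and ends in
$t$, and $s$ represents a non-trivial element of $\phi(H)$. No single
digit does this, so $\ell(ts)\ge3$. But for this $s$ we have
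$d=\varepsilon$, and rule (2) applies, a contradiction.
\end{proof}

\end{document}
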